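\documentclass[twoside,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmRRT}{Rainbow Ramsey Theorem}
\newtheorem*{thmFS}{Free Set and Thin Set Theorems}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uh}{{\upharpoonright}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\RCAs}{\mathrm{RCA}^*_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\WKLs}{\mathrm{WKL}^*_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RRT}{\mathrm{RRT}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\STR}{\mathrm{STR}}
\newcommand{\BS}{\mathrm{B}\Sigma}
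\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title[Rainbows and Collection]{The Rainbow Ramsey Theorem for $n$-Tuples Is Conservative over $\Sigma_n$ Collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\WKL+\RRT^n_2$ is $\Pi^1_1$-conservative over $\RCA+\BS^0_n$ for every $n\geq 2$, and that this fails for every weaker level of the hierarchy of induction and collection. If $m\geq 2$ and $\Sigma^0_m$ induction fails, then $\BS^0_m$ suffices for all exponents at once. The same results hold for the Free Set and Thin Set Theorems. They rest on a theorem, provable without $\Sigma^0_1$ induction, which controls the jump of a solution by solving problems of smaller exponent. We also show that the first order part of $\RT^n_{<\infty,\ell}$ is $\BS_{n+1}$ for all sufficiently large $\ell$.
\end{abstract}

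\maketitle

\section{Introduction}

Over $\RCA$, Ramsey's theorem for triples is equivalent to $\ACA$ by work of Jockusch \cite{J}, while Ramsey's theorem for pairs is strictly weaker by a theorem of Seetapun \cite{SS}. Seetapun's theorem was later sharpened to conservation theorems. Cholak, Jockusch and Slaman \cite{CJS} proved that $\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA+\IS^0_2$, and Slaman and Yokoyama \cite{SY} proved that $\RT^2_{<\infty}$ is $\Pi^1_1$-conservative over $\RCA+\BS^0_3$. Here $\IS^0_m$ and $\BS^0_m$ are induction and collection for $\Sigma^0_m$ formulas. A statement is \emph{$\Pi^1_1$-conservative} over a theory if adding it yields no new $\Pi^1_1$ theorems. We prove theorems of this kind, in every exponent, for the following consequences of Ramsey's theorem.

\begin{definition}
Let $f:[\N]^n\to\N$. We call $f$ \emph{$b$-bounded} if it takes no value more than $b$ times. A set $G$ is a \emph{rainbow} for $f$ if $f$ is injective on $[G]^n$. It is \emph{free} if $f(a)\notin G-a$ for all $a\in[G]^n$, and \emph{thin} if $f([G]^n)\neq\N$.
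\end{definition}

\begin{thmRRT}
$(\RRT^n_b)$ Every $b$-bounded coloring of $[\N]^n$ has an infinite rainbow.
\end{thmRRT}

\begin{thmFS}
Every $f:[\N]^n\to\N$ has an infinite free set $(\FS^n)$ and an infinite thin set $(\TS^n)$.
\end{thmFS}

We write $\RRT^n$ for $\forall b\,\RRT^n_b$. Over $\RCA$, $\FS^n$ implies $\TS^n$ \cite{CGHJ}.

Csima and Mileti \cite{CM} began the study of rainbows in reverse mathematics. Wang \cite{W1} proved that $\RRT^3_2$ does not imply $\ACA$, even with the help of $\WKL+\RT^2_2$. He went on to show that it implies neither $\WKL$ nor $\RRT^4_2$ \cite{W2}, and that no $\RRT^n$ or $\FS^n$ implies $\ACA$ \cite{W3}. Patey \cite{P} showed that they do not imply $\RT^2_2$ either. All these proofs produce $\omega$-models, which satisfy full induction. They therefore leave open the possibility that $\RRT^3_2$ has all the arithmetical consequences of $\ACA$. For pairs, Conidis and Slaman \cite{CS} proved that $\RRT^2_2$ is $\Pi^1_1$-conservative over $\RCA+\BS^0_2$ but not over $\RCA$. We know of no such theorem in the literature for larger exponents.

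Our main result is Theorem \ref{thm:main}. It implies that, if $n\geq 2$ and $\Gamma$ is any of the schemes $\IS^0_m$ and $\BS^0_m$ with $m\geq 1$, then
$$
  \RRT^n_2 \text{ is $\Pi^1_1$-conservative over } \RCA+\Gamma \quad\Longleftrightarrow\quad m\geq n,
$$
and likewise for $\RRT^n$, $\FS^n$ and $\TS^n$. In particular, all arithmetical consequences of $\RRT^3_2$ follow from $\BS_3$, and some do not follow from $\IS_2$. The theorem also shows that, for every $m\geq 2$, these principles are conservative over $\RCA+\BS^0_m+\neg\IS^0_m$ in all exponents simultaneously.

In \S\ref{sect:traces}, we introduce a principle about traces of colorings and derive rainbows and free sets from it. In \S\ref{sect:jumps}, we show that this principle in exponent $n-1$ controls the jumps of its own solutions in exponent $n$. The main theorem is proved in \S\ref{sect:main}. In \S\ref{sect:finite}, we adapt the method to finite colorings and answer a question of Miyata and Yokoyama \cite{MY} when the solution may use sufficiently many colors. We close with a question in \S\ref{sect:q}.

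We first fix some notions. The theory $\RCAs$ consists of $\Delta^0_1$ comprehension, $\Delta^0_1$ induction and the totality of exponentiation. It proves $\BS^0_1$. Adding Weak K\"onig's Lemma gives $\WKLs$. \emph{Infinite} always means unbounded, and \emph{finite} means coded by a number. The exponents of our principles are standard numbers. We write $\exp_e$ for the $e$-fold iterate of $x\mapsto 2^x$. For standard $q$, the finite Ramsey theorem for $q$-tuples holds in $\RCAs$ with a bound of the form $\exp_e$, where $e$ is standard. \emph{Computable in $Z$} means $\Delta_1(Z)$, and $Z'=\{e:\Phi_e(Z;e)\downarrow\}$. If $Z'$ exists as a set in a model of $\RCAs$, then $\IS_1(Z)$ holds there, and so the $Z$-computable functions are closed under primitive recursion.

We shall use two known results. The first is due to Harrington (see \cite[IX.2]{Sim}) and to Simpson and Smith \cite{SiSm}. The second is Post's theorem in formalized form; see \cite[I.2]{HP} and \cite[\S2]{FKWY}.

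\begin{theorem}\label{thm:WKL}
Every countable model of $\RCA$ extends to a countable model of $\WKL$ with the same first order part. The same holds for $\RCAs$ and $\WKLs$.
\end{theorem}

\begin{lemma}\label{lem:Post}
Let $m\geq 1$. If $(M,Z)\models\BS_{m+1}$, then the $\Delta_1(Z')$ subsets of $M$ form a model of $\RCAs+\BS^0_m$. Conversely, if $(M,\mathcal Y)\models\RCAs+\BS^0_m$ and $Z,Z'\in\mathcal Y$, then $(M,Z)\models\BS_{m+1}$. Both statements also hold with induction in place of collection.
\end{lemma}

For further background, see \cite{Sim} and \cite{HP}.

\section{Traces for Colorings of Tuples}\label{sect:traces}

In this section we work in $\RCAs$.

\begin{definition}
A \emph{rooted coloring of rank $j$} is a function $\gamma(x,a)$ with values in $\N$, defined when $a\in[\N]^j$ and $x$ is smaller than all elements of $a$. We identify $(x,a)$ with the set $\{x\}\cup a$. The coloring \emph{lies below} a function $k$ if always $\gamma(x,a)\leq k(x)$. It is \emph{sparse} if for each $a$ there is at most one $x$ with $\gamma(x,a)\neq 0$.

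A \emph{labelled set} is a set $G$ together with finite sets $S_x$ of positive numbers, for $x\in G$, such that $|S_x|\leq x$. It \emph{traces} $\gamma$ if $\gamma(x,a)\in S_x\cup\{0\}$ for all $(x,a)\subseteq G$.

$\TR^n$ is the following statement: if $X$ is infinite and $g$ is a rooted coloring of rank $n$ lying below some function $k$, then some infinite labelled subset of $X$ traces $g$. For $n\geq 1$, $\STR^n$ is $\TR^{n-1}$ together with $\TR^n$ for sparse $g$.
\end{definition}

When $k$ is given, labels are understood to satisfy $S_x\subseteq[1,k(x)]$. The statement $\TR^0$ is trivial. By ignoring the last coordinate, $\TR^n$ implies $\TR^{n-1}$, and hence $\STR^n$.

\begin{theorem}\label{thm:traces}
Let $n\geq 1$.
\begin{enumerate}
\item $\RCA+\STR^n\vdash\RRT^n+\FS^n$.
\item $\RCAs\vdash\STR^1$.
\item $\WKLs+\neg\IS^0_1\vdash\TR^n$.
\end{enumerate}
\end{theorem}

For (1), and again in \S\ref{sect:jumps}, we need a version of $\TR^n$ in which points are replaced by large finite sets.

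A \emph{system} consists of an infinite set $X$ of \emph{levels} and of \emph{pools} $D_s\subseteq[s,s^+)$ for $s\in X$, where $s^+$ is the next level after $s$. A \emph{subsystem} is obtained by passing to an infinite subset of $X$ and shrinking the pools. A finite subset $A$ of the union of the pools is \emph{above $s$} if it meets only pools of levels $>s$. Its \emph{shape} is the function $s\mapsto|A\cap D_s|$.

\begin{lemma}\label{lem:pools}
For all standard $q$ and $l$ there is a standard $e$ with the following property. Suppose that $(D_s:s\in X)$ is a system with $|D_s|\geq\exp_e(N_s)$, where $N_s\geq s$. Suppose that $F(s,A)<s^+$ is defined for all $s\in X$ and all $A$ above $s$ which have at most $q$ elements and meet at most $l$ pools. If $\TR^l$ holds, then there are a subsystem $(D'_s:s\in H)$ with $|D'_s|\geq N_s$ and sets $L_s$ with $|L_s|\leq s^2$ such that, within the subsystem,
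\begin{enumerate}
\item $F(s,A)$ depends only on $s$ and the shape of $A$;
\item $F(s,A)\in L_s$.
\end{enumerate}
If $l\geq 1$, and there is a standard $C$ such that each $A$ meeting exactly $l$ pools has $F(s,A)\neq 0$ for at most $C$ levels $s$, then $\STR^l$ suffices in place of $\TR^l$.
\end{lemma}

\begin{proof}
We discard levels below any standard bound when convenient. If $F(s,A)$ is defined, let $\tp(s,A)$ be the finite table
$$
  (s',B)\mapsto F(s',B\cup A),
$$
where $s'\leq s$ is in $X$, the set $B$ is drawn from the original pools with levels in $(s',s]$, and the right side is defined. The codes of these tables are bounded by a function of $s$. By induction on $j\leq l$, we pass to subsystems in which
\begin{equation}\label{eq:shape}
  \text{$\tp(s,A)$ depends only on $s$ and the shape of $A$, if $A$ meets at most $j$ pools.}
\end{equation}

There is nothing to do for $j=0$. Assume \eqref{eq:shape} for some $j<l$. Color $(s,c)$, where $c$ is a set of $j$ levels above $s$, by a positive code for the list of the tables $\tp(s,A)$ such that $A$ meets exactly the pools with levels in $c$. By \eqref{eq:shape}, the length of this list has a standard bound $C_0$. Apply $\TR^j$. For each remaining level $s$, we obtain a set $P_s$ of at most $C_0s$ tables, which contains $\tp(s,A)$ whenever $A$ is above $s$ and meets exactly $j$ of the remaining pools.

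Now color each nonempty subset $B$ of the pool at $s$, with $|B|\leq q$, by the entries of all tables in $P_s$ at all positions $(s',B'\cup B)$ with $s'<s$ and $B'\subseteq[0,s)$. Each such entry is either undefined or less than $s$. So there are at most $(s+1)^{C_0s^22^s}\leq\exp_3(s)$ colors. By the finite Ramsey theorem, we can shrink the pool so that the color of $B$ depends only on $|B|$. This costs a standard number of exponentials.

Suppose that $A$ meets $j+1$ of the new pools, the lowest being at level $s$. Write $A=B\cup A'$, where $B$ is in that pool and $A'$ is above $s$. For a level $s_0<s$, the entry of $\tp(s_0,A)$ at $(s',B')$ is the entry of $\tp(s,A')$ at $(s',B'\cup B)$. The table $\tp(s,A')$ belongs to $P_s$ and is determined by the shape of $A'$, and the entry depends on $B$ only through $|B|$. This proves \eqref{eq:shape} for $j+1$.

The case $j=l$ gives (1), and so far we have used only $\TR^j$ for $j<l$. For each $j\leq l$ and each sequence $q_1,\ldots,q_j$ of positive numbers with sum at most $q$, color $(s,\{s_1<\cdots<s_j\})$ by $F(s,A)$, where $A$ has $q_i$ elements in the pool at $s_i$. Apply $\TR^j$ to these colorings one after another. Let $L_s$ consist of $0$ and all elements of the resulting labels at $s$. The number of colorings is standard, so $|L_s|\leq s^2$ for large $s$.

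Under the last hypothesis of the lemma, split each coloring with $j=l$ into $C$ sparse ones. For each set of $l$ levels, the $i$-th of them keeps the value at the $i$-th root where it is nonzero, and is $0$ elsewhere. Then $\STR^l$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traces}]
(1) Let $f:[\N]^n\to\N$ be $b$-bounded, where $b\geq 1$. Take $q=l=n-1$ and $N_s=bs^22^s+1$. Define a system by recursion, with $D_s=[s,s+\exp_e(N_s))$ and with $s^+$ exceeding the canonical indices of all subsets of $D_s$. Let $F(s,A)$ be the canonical index of
$$
  \{y\in D_s: f(c\cup\{y\}\cup A)=f(c'\cup A)\text{ for some }c,c'\subseteq[0,s)\text{ of suitable sizes}\}.
$$
Each $c'$ accounts for at most $b$ numbers $y$, so this set has at most $b2^s$ elements. Apply Lemma \ref{lem:pools}. For $s\in H$, let $y_s$ be the least element of $D'_s$ lying in no set of size at most $b2^s$ with index in $L_s$. Let $G=\{y_s:s\in H\}$.

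Suppose that distinct $a,a'\in[G]^n$ have the same color. Let $y_s$ be the largest element of their symmetric difference, say $y_s\in a$. Then $a=c\cup\{y_s\}\cup A$ and $a'=c'\cup A$, with $c,c'\subseteq[0,s)$ and $A$ above $s$. So $y_s$ is in the set with index $F(s,A)$, contrary to its choice. Hence $G$ is a rainbow.

For $\FS^n$, let $f$ be arbitrary. Repeat the construction with $b=1$ and $q=l=n$, letting $F(s,A)$ be the canonical index of
$$
  \{y\in D_s: y=f(c\cup A)\text{ for some }c\subseteq[0,s)\text{ of size }n-|A|\}.
$$
This set has at most $2^s$ elements. If $A$ meets $n$ pools then $c=\emptyset$, so $F(s,A)\neq 0$ for at most one $s$. Thus $\STR^n$ suffices for Lemma \ref{lem:pools}. If $a\in[G]^n$ and $f(a)=y_s\notin a$, then $y_s$ is in the set with index $F(s,A)$, where $A$ is the part of $a$ above $s$. This is impossible, so $G$ is free.

(2) Let $g$ be sparse of rank $1$. Call $x$ the parent of $y$ if $g(x,\{y\})\neq 0$. This defines a forest in which depth is computable by bounded recursion. Either the elements of $X$ of even depth or those of odd depth form an infinite set. This set traces $g$ with empty labels.

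(3) As $\IS^0_1$ fails, there is an infinite set $Y$ whose increasing enumeration is indexed by a proper cut \cite[\S2]{FKWY}. Let $b$ be above this cut. For each $y\in Y$ take the least element of $X$ above both $y$ and $b^n$, and let $H$ be the set of these elements. Then $H$ is infinite, but each finite subset of $H$ has at most $b$ elements. On a finite initial segment of $H$, at most $b^n\leq x$ colors occur with root $x$. Hence each such segment can be labelled so as to trace $g$. Weak K\"onig's Lemma gives labels for all of $H$.
\end{proof}

\section{Jumps of Traces}\label{sect:jumps}

This section is devoted to the following theorem. Note that it does not assume $\Sigma^0_1$ induction.

\begin{theorem}[$\WKLs$]\label{thm:jumps}
Suppose that $Z'$ exists. Then each of the following problems has a solution $G$ such that $(Z\oplus G)'$ exists:
\begin{enumerate}
\item finding a path through an infinite $Z$-computable binary tree;
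\item any $Z$-computable instance of $\TR^n$, if $n\geq 1$ and $\TR^{n-1}$ holds;
\item any sparse $Z$-computable instance of $\TR^n$, if $n\geq 2$ and $\STR^{n-1}$ holds.
\end{enumerate}
\end{theorem}

Part (1) is the Low Basis Theorem \cite{JS}, and its usual proof goes through. Given a tree $T$ and $\tau\in 2^m$, let $T_\tau$ consist of the $\eta\in T$ such that $\Phi_e(Z\oplus\eta;e)$ does not converge in $|\eta|$ steps for any $e$ with $\tau(e)=0$. Using $Z'$, find the lexicographically least $\tau_m\in 2^m$ for which $T_{\tau_m}$ is infinite. These strings extend one another. They decide in particular the computations which test single bits of $\eta$, and so by $\BS^0_1$ they determine a common path $G$ of the trees $T_{\tau_m}$. Then $(Z\oplus G)'=\bigcup_m\tau_m$.

We prove (2) and (3) together. Fix a $Z$-computable instance $g$ lying below $k$. By $\IS_1(Z)$, the given infinite set has an increasing enumeration defined on all of $\N$. So we may assume that this set is $\N$. From now on, all rooted colorings lie below $k$, and in case (3) all of them are sparse.

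The proof has three steps.
\begin{enumerate}
\item[(i)] To remain extendible, a finite part of $G$ must trace certain colorings of smaller rank, which are too complex to be used in $\Sigma^0_1$ questions. We prepare low substitutes for them in advance, as the answers in a finite game.
\item[(ii)] The substitutes have limits, which in turn must be traced and need substitutes. The rank drops each time. With Lemma \ref{lem:pools}, we keep the number of colorings relevant to each level within a bound fixed beforehand.
\item[(iii)] We feed the answers of the game back into it as new moves. The pigeonhole principle then gives one finite extension which decides a whole block of $\Sigma^0_1$ questions.
\end{enumerate}
Replacing a complex coloring by a member of a $\Pi^0_1$ class is the idea of Seetapun \cite{SS}, developed in \cite{CJS} and applied to rainbows in \cite{W1}. Deciding formulas in blocks to preserve collection follows \cite{CSY,LPY}. Treating the sets computable from a jump as a model of $\RCAs$ follows \cite{B,FKWY}.

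We begin with a supply of low sets and a way of taking limits. Both are standard devices.

\begin{lemma}\label{lem:low}
There is a sequence $W=(W_d:d\in\N)$ such that $(Z\oplus W)'$ exists and the following hold. Call an object \emph{low} if it is computable from $Z$ and finitely many $W_d$.
\begin{enumerate}
\item From an index of an infinite low binary tree, we can compute $d$ such that $W_d$ is a path through it.
\item To each low function $h$ with a given finite bound on its values, we can assign a number $\lim h$, computably in a fixed set. For any finite list of such functions, there are infinitely many $p$ such that $h(p)=\lim h$ for all $h$ in the list.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=\langle e,i\rangle$, let $T_d$ be the tree of the $e$-th $\Pi^0_1$ class relative to $Z,W_0,\ldots,W_{i-1}$. Here $i\leq d$, the tree contains the empty string, and its strings of length $t$ depend only on the first $t$ bits of the oracles. Put $\eta$ into $T_d^+$ if $\eta\uh t\in T_d$, where $t\leq|\eta|$ is largest such that $T_d$ has a string of length $t$. Then $T_d^+$ is a tree with strings of every length, and it equals $T_d$ if $T_d$ is infinite. For any $t$, we can choose $W_0\uh t,\ldots,W_{t-1}\uh t$ successively on these trees. So the requirement that each $W_d$ be a path through $T_d^+$ is given by an infinite $Z$-computable tree. Theorem \ref{thm:jumps}(1) yields $W$ satisfying (1).

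Consider the strings $\tau$ for which there are at least $|\tau|$ numbers $p$ with $W_d(p)=\tau(d)$ for all $d<|\tau|$. They form a tree, which exists because $(Z\oplus W)'$ does, and which is infinite by the finite pigeonhole principle. Let $U$ be a path. For each $d_0$, infinitely many $p$ satisfy $W_d(p)=U(d)$ for all $d<d_0$. By (1), each set $h^{-1}(c)$ is some $W_d$, and we can compute $d$. So exactly one $c$ has $U(d)=1$. Let $\lim h$ be this $c$.
\end{proof}

Let $\gamma$ be a rooted coloring of positive rank. Define $\gamma[p](x,a)=\gamma(x,a\cup\{p\})$ if $(x,a)\subseteq[0,p)$, and $\gamma[p](x,a)=0$ otherwise. If $\gamma$ is low, let
$$
  \gamma^*(x,a)=\lim\bigl(p\mapsto\gamma[p](x,a)\bigr).
$$
Both operations lower the rank by one. Both preserve sparseness, the second by Lemma \ref{lem:low}(2).

We turn to the game. Fix $s$ and $m$. A \emph{move of rank $j$} is a list $v=(v(i):i<m)$ of rooted colorings of rank $j$ which vanish on subsets of $[0,s)$. Its restriction $v\uh t$ to subsets of $[0,t)$ is a \emph{$t$-move}. There are only finitely many $t$-moves of each rank. Fix also a finite sequence of $r$ ranks, which all sequences of moves are to follow. A \emph{test} is a property $R(t,\vec v)$ of sequences of $r$ many $t$-moves, such that $R(t',\vec v)$ implies $R(t,\vec v\uh t)$ for $s\leq t\leq t'$.

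\begin{lemma}\label{lem:game}
Given a finite, uniformly low family of tests, we can find $t>s$ and a low family of moves $\alpha(v_0,\ldots,v_i)$, indexed by the sequences of $t$-moves with $i<r$, with the following property. For every test $R$ in the family and all $t$-moves $v_0,\ldots,v_{r-1}$,
$$
  R(t,v_0,\ldots,v_{r-1})\ \to\ \forall t'\geq t\ \ R\bigl(t',\alpha(v_0)\uh t',\ldots,\alpha(v_0,\ldots,v_{r-1})\uh t'\bigr).
$$
The number $t$ and an index of $\alpha$ are computable from $(Z\oplus W)'$, uniformly in the data.
\end{lemma}

We call $\alpha(v_0,\ldots,v_i)$ the \emph{answer} to $v_i$. It has the same rank as $v_i$, and it does not depend on later moves.

\begin{proof}
All recursions in this proof are justified by $\IS_1(Z\oplus W)$. Let $\Theta_r$ be the power set of the family of tests, and let $\Theta_i$ be the power set of $\Theta_{i+1}$ for $i<r$. For a sequence $\vec v$ of $i$ many $t$-moves and $\theta\in\Theta_i$, define $\vec v\models_t\theta$ as follows. If $i=r$, it means that $R(t,\vec v)$ for all $R\in\theta$. If $i<r$, it means that for each $\theta'\in\theta$ there is a $t$-move $v$ with $\vec vv\models_t\theta'$.

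This relation is preserved under restriction to smaller $t$. Since $\Theta_0$ is finite, strong $\Sigma_1(Z\oplus W)$ collection gives $t>s$ such that
$$
  \forall\theta\in\Theta_0\ \bigl(\emptyset\models_t\theta\ \to\ \forall t'\geq t\ \ \emptyset\models_{t'}\theta\bigr).
$$
We can find such a $t$ with $(Z\oplus W)'$.

For a sequence $\vec v$ of $t$-moves, let $\theta(\vec v)=\{R:R(t,\vec v)\}$ if $\vec v$ has length $r$, and let $\theta(\vec v)=\{\theta(\vec vv):v\text{ a $t$-move}\}$ if it is shorter. Then $\vec v\models_t\theta(\vec v)$. Fix $t'\geq t$. By the choice of $t$, we have $\emptyset\models_{t'}\theta(\emptyset)$. So by recursion on $i$ we can choose $t'$-moves $\alpha(v_0,\ldots,v_i)$ such that
$$
  \bigl(\alpha(v_0),\ldots,\alpha(v_0,\ldots,v_i)\bigr)\models_{t'}\theta(v_0,\ldots,v_i).
$$
For $i=r-1$, this is the required implication at $t'$. Thus the tables of answers which satisfy that implication at some $t'\geq t$, ordered by restriction, form an infinite low tree. Its branching is $Z$-computably bounded, so Lemma \ref{lem:low}(1) gives a low path.
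\end{proof}

We use a labelled set as an oracle through $\{\langle x,c\rangle:x\in G,\ c\in S_x\cup\{0\}\}$. For a finite labelled set $\tau$, we write $\Phi_e(Z\oplus\tau;e)\downarrow$ only if the running time and all queries are below $\max\tau$. Such a computation persists when larger elements are added to $\tau$. Let
$$
  \|\tau\|_s=|\{e<s:\Phi_e(Z\oplus\tau;e)\downarrow\}|.
$$
We write $\sigma\rho$ for the union of labelled sets $\sigma$ and $\rho$ when $\rho$ lies above $\sigma$.

Next we define a system $(D_s:s\in X)$, with a game at each level. Let $e_0$ be a standard number large enough for $n+1$ successive applications of Lemma \ref{lem:pools} with $q\leq 2n$ and $l\leq n$. Take any positive number as the first level. Suppose that $s$ is a level, and let $\Gamma_{<s}$ be the finite set of low colorings occurring in the answers at earlier levels. Put
$$
  K_s=\exp_{e_0}(s+2),\qquad D_s=[s,s+K_s],
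$$
$$
  b_s=(s+K_s+2n+1)^{2n},\qquad m_s=s^2b_s+1.
$$
The game at $s$ has moves $v_{j,d}$ for $j<n$ and $d<K_s$. The move $v_{j,d}$ is a list of $m_s$ colorings of rank $j$. Moves are played in decreasing order of $j$, and for fixed $j$ in increasing order of $d$. There is one test for each choice of a labelled set $\sigma\subseteq[0,s)$ and of
$$
  \Delta\subseteq\Gamma_{<s},\qquad E\subseteq[0,n)\times[0,m_s),\qquad J\subseteq[0,K_s),\qquad h\leq s.
$$
At $t$, this test says that $\|\sigma\rho\|_s\leq h$ for every labelled $\rho\subseteq[s,t)$ such that
\begin{equation}\label{eq:good}
  \text{$\sigma\rho$ traces $g$, all members of $\Delta$, and all $v_{j,d}(i)$ with $(j,i)\in E$ and $d\in J$.}
\end{equation}

Apply Lemma \ref{lem:game} to get $t_s$ and the answers at level $s$. Let $\Gamma_{\leq s}$ consist of $\Gamma_{<s}$ and the colorings occurring in these answers. By Lemma \ref{lem:low}(2), choose $p_s\geq t_s+m_s+|\Gamma_{\leq s}|$ such that
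\begin{equation}\label{eq:limit}
  \gamma[p_s]\uh t_s=\gamma^*\uh t_s\quad\text{for all }\gamma\in\{g\}\cup\Gamma_{\leq s}\text{ of positive rank}.
\end{equation}
Finally, let $s^+$ exceed $s+K_s$, $p_s$ and the code of the construction so far. Let it also exceed the canonical index of every set of rooted colorings of rank $<n$ which vanish outside the subsets of $[0,p_s]$.

This recursion needs no $\Sigma^0_1$ induction. Whether $s$ is a level is decided by a search among the codes below $s$, so $X$ exists. If $X$ were bounded it would have a greatest element, and we could carry out one more step. So $X$ is infinite, although its enumeration may be indexed by a proper cut.

We now collect the colorings which $G$ has to anticipate. A \emph{letter} of a system is a pair $(x,x')$ of elements of a single pool with $x\leq x'$. A \emph{word} is a finite sequence of letters. For a rooted coloring $u$, let $u^s$ agree with $u$ on the sets whose maximum is in $[s,p_s]$, and vanish elsewhere.

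\begin{lemma}\label{lem:words}
There are a subsystem $(D'_s:s\in H)$ with $|D'_s|\geq s+2$, rooted colorings $u_w$ of rank $n-1-|w|$ for its words $w$ of length $<n$, and moves $v^s_{j,d}$ for $s\in H$, $j<n$ and $d\leq K_s$, with the following properties.
\begin{enumerate}
\item[(W1)] $u_\emptyset=g^*$.
\item[(W2)] When the $t_s$-moves $v^s_{j,d}\uh t_s$ with $d<K_s$ are played at level $s$, the answer to $v^s_{j,d}\uh t_s$ is $v^s_{j,d+1}$.
\item[(W3)] If $u_w$ has rank $j$ and $s\in H$, then $u_w^s=v^s_{j,0}(i)$ for some $i=i(s,w)<m_s$.
\item[(W4)] If moreover $j>0$, then for $x,x'\in D'_s$,
$$
  u_{w(x,x)}=u_w[p_s],\qquad u_{w(x,x')}=\bigl(v^s_{j,x'-x}(i(s,w))\bigr)^*\quad\text{when }x<x'.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in rounds $l=0,\ldots,n-1$, starting with (W1). At the start of round $l$, the colorings $u_w$ are defined for the words of length $l$ of the current system. They have rank $j=n-1-l$, and at each current level the moves of rank $>j$ have been played.

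Let $F(s,A)$ be the canonical index of the set of nonzero $u_w^s$, where $w$ ranges over the words of length $l$ whose entries above $s$ form the set $A$. Here $|A|\leq 2l$, and $A$ meets at most $l$ pools. For fixed $s$ and $A$ there are at most $b_s$ such words, since each entry is in $A$ or is at most $s+K_s$. Also $F(s,A)<s^+$.

We claim that Lemma \ref{lem:pools} applies. In case (2) of Theorem \ref{thm:jumps} we have $\TR^l$, and in case (3) we have it for $l<n-1$. So consider case (3) with $l=n-1$. If $A$ meets exactly $l$ pools, then all entries of the relevant words lie in $A$. There are at most $(2n)^{2n}$ such words. For each of them, $u_w$ is sparse of rank $0$, so it is nonzero at one point at most. The intervals $[s,p_s]$ are disjoint. Hence $F(s,A)\neq 0$ for at most $(2n)^{2n}$ levels $s$, and $\STR^{n-1}$ suffices.

Pass to the subsystem given by Lemma \ref{lem:pools}. At each of its levels $s$, take those members of $L_s$ which are indices of sets of at most $b_s$ colorings of the form $u^s$ with $u$ of rank $j$. List the elements of these sets, and fill the list to length $m_s$ with the zero coloring. This is $v^s_{j,0}$, and it satisfies (W3). Play $v^s_{j,0}\uh t_s$ and call the answer $v^s_{j,1}$. Then play $v^s_{j,1}\uh t_s$, and continue in this way up to $v^s_{j,K_s}$. This is a primitive recursion relative to $Z\oplus W$ on finite data. If $j>0$, use (W4) to define the colorings for words of length $l+1$.

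What has been arranged in one round remains true in subsystems. The number of rounds is standard, so all these families exist. By the choice of $e_0$, the final pools have at least $s+2$ elements.
\end{proof}

The next lemma is the finite form of the theorem.

\begin{lemma}\label{lem:finite}
For each nonempty finite $H_0\subseteq H$ there is a finite labelled set $\tau$ which traces $g$ and satisfies
$$
  p_s\in\tau\quad\text{and}\quad\|\tau\|_s=\|\tau\cap[0,p_s]\|_s\qquad\text{for all }s\in H_0.
$$
\end{lemma}

\begin{proof}
Fix $T>p_{\max H_0}$. Everything below concerns restrictions to $[0,T)$, so the construction is a bounded recursion. Let $\mathcal U$ be the set of all $u_w$ such that the letters of $w$ come from pools $D'_s$ with $s\in H_0$.

We go through $H_0$ in increasing order, starting with $\sigma=\Delta=\emptyset$. On reaching $s$, we have a labelled set $\sigma\subseteq[0,s)$ and a set $\Delta\subseteq\Gamma_{<s}$ such that
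\begin{enumerate}
\item[(a)] $\sigma$ traces $g$ and all members of $\Delta\cup\mathcal U$;
\item[(b)] $\gamma^*\in\mathcal U$ for each $\gamma\in\{g\}\cup\Delta$ of positive rank.
\end{enumerate}
Let $E$ be the set of pairs $(n-1-|w|,i(s,w))$ for the words $w$ used in $\mathcal U$. For $J\subseteq[0,K_s]$ and $t\in\{t_s,T\}$, let $\mu_t(J)$ be the maximum of $\|\sigma\rho\|_s$ over the labelled $\rho\subseteq[s,t)$ which satisfy \eqref{eq:good} for the moves $v^s_{j,d}$. The empty $\rho$ qualifies, as these moves vanish below $s$.

By (W2) and Lemma \ref{lem:game}, we have $\mu_T(J+1)\leq\mu_{t_s}(J)$ for $J\subseteq[0,K_s)$. Clearly $\mu_{t_s}\leq\mu_T$. Iterating, we get
\begin{equation}\label{eq:shift}
  \mu_T(J+d)\leq\mu_{t_s}(J)\qquad\text{if }d\geq 1\text{ and }J+d\subseteq[0,K_s].
\end{equation}

Take $x_0<\cdots<x_{s+1}$ in $D'_s$, and let $J_c=\{x_c-x_{c'}:c'\leq c\}$. Then
$$
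  J_{c+1}-\{0\}=J_c+(x_{c+1}-x_c).
$$
Dropping requirements cannot decrease the maximum, so \eqref{eq:shift} gives
$$
  \mu_{t_s}(J_{c+1})\leq\mu_T(J_{c+1}-\{0\})\leq\mu_{t_s}(J_c).
$$
The $s+2$ numbers $\mu_{t_s}(J_c)$ lie in $[0,s]$. Hence both inequalities are equalities for some $c\leq s$. Let $J=J_{c+1}$, and choose $\rho\subseteq[s,t_s)$ attaining $\mu_{t_s}(J)$. Thus
\begin{equation}\label{eq:max}
  \|\sigma\rho\|_s=\mu_T(J-\{0\}).
\end{equation}

Add to $\Delta$ all $v^s_{j,d}(i)$ with $(j,i)\in E$ and $d\in J-\{0\}$. These colorings belong to $\Gamma_{\leq s}$, and $\sigma\rho$ traces them. Each such $d$ is a difference of two elements of $D'_s$, so (b) is preserved by (W4). Since $0\in J$, it follows from (W3) and (a) that $\sigma\rho$ traces all members of $\mathcal U$.

Next, append $p_s$ to $\sigma\rho$. Its label consists of the nonzero values at $p_s$ of the colorings of rank $0$ in $\mathcal U\cup\Delta$. By (W3), there are at most $m_s+|\Gamma_{\leq s}|\leq p_s$ such values. To verify (a), it remains to consider sets $(x,a\cup\{p_s\})$ with $(x,a)\subseteq\sigma\rho$. For $u\in\mathcal U$, the color of such a set is $u[p_s](x,a)$, and $u[p_s]\in\mathcal U$ by (W4). For $\gamma\in\{g\}\cup\Delta$, its color is $\gamma^*(x,a)$ by \eqref{eq:limit}, and $\gamma^*\in\mathcal U$ by (b). In both cases the color is in $S_x\cup\{0\}$, because $\sigma\rho$ traces the members of $\mathcal U$. So we may proceed to the next level with $\sigma\rho\{p_s\}$.

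Let $\tau$ be the final labelled set, and fix $s\in H_0$. As $\Delta$ only grows, $\tau$ is one of the sets over which the maximum $\mu_T(J-\{0\})$ was taken at level $s$. By \eqref{eq:max}, $\|\tau\|_s\leq\|\sigma\rho\|_s\leq\|\tau\cap[0,p_s]\|_s$. The reverse inequality holds because computations persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}(2) and (3)]
Consider the labelled sets $G$ which trace $g$, contain $p_s$ for all $s\in H$, and satisfy
$$
  \Phi_e(Z\oplus G;e)\downarrow\ \to\ \Phi_e\bigl(Z\oplus(G\cap[0,p_s]);e\bigr)\downarrow\qquad\text{for all }s\in H\text{ and }e<s.
$$
They form a $\Pi^0_1$ subclass of Cantor space, whose tree is infinite by Lemma \ref{lem:finite}. Weak K\"onig's Lemma gives a member $G$. It is infinite. Whether $e\in(Z\oplus G)'$ is decided by $G\cap[0,p_s]$, for the least $s\in H$ above $e$. So $(Z\oplus G)'$ exists by $\Delta^0_1$ comprehension.
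\end{proof}

\section{Rainbows in Models of Arithmetic}\label{sect:main}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $n,m\geq 2$, and let $(M,Z)$ be a countable structure with $Z\subseteq M$.
\begin{enumerate}
\item If $(M,Z)\models\BS_n$, then there is $\mathcal S\ni Z$ such that
$$
  (M,\mathcal S)\models\WKL+\BS^0_n+\RRT^n+\FS^n.
$$
The same holds with induction in place of collection.
\item If $(M,Z)\models\BS_m+\neg\IS_m$, then there is $\mathcal S\ni Z$ such that
$$
  (M,\mathcal S)\models\WKL+\BS^0_m+\RRT^j+\FS^j\quad\text{for all standard }j\geq 1.
$$
\item There is an arithmetical sentence which is provable both in $\RCA+\RRT^n_2$ and in $\RCA+\TS^n$, but not in $\RCA+\IS^0_{n-1}$.
\end{enumerate}
\end{theorem}

For (1) and (2), we start with a model containing an iterated jump of $Z$ and remove one jump at a time.

\begin{lemma}\label{lem:descent}
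Let $(M,\mathcal Y)$ be a countable model of $\WKLs$, and let $V,V'\in\mathcal Y$. Then there is $\mathcal X\subseteq\mathcal Y$ with $V\in\mathcal X$ such that $(M,\mathcal X)\models\WKL$ and the following hold for all standard $j\geq 1$.
\begin{enumerate}
\item If $\mathcal Y$ satisfies $\TR^{j-1}$ or $\STR^j$, then $\mathcal X$ satisfies $\TR^j$ or $\STR^{j+1}$, respectively.
\item If $\mathcal Y$ satisfies $\BS^0_j$ or $\IS^0_j$, then $\mathcal X$ satisfies $\BS^0_{j+1}$ or $\IS^0_{j+1}$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Define sets $V_i$ for $i<\omega$, with $V_0=V$ and $V_i,V_i'\in\mathcal Y$. At step $i$, take a $V_i$-computable problem to which Theorem \ref{thm:jumps} applies in $(M,\mathcal Y)$, and let $V_{i+1}=V_i\oplus G$ for the solution $G$ that it provides. Since $M$ is countable, we can arrange that every such problem, for every $i$, is treated at some step. Let $\mathcal X$ consist of the sets computable in some $V_i$. Then $\mathcal X$ satisfies Weak K\"onig's Lemma and (1). It satisfies $\RCA$ and (2) by Lemma \ref{lem:Post}.
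\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma \ref{lem:Post} and Theorem \ref{thm:WKL}, there is a countable $\mathcal Y$ containing $Z^{(n-1)}$ with $(M,\mathcal Y)\models\WKLs$. If $(M,Z)\models\IS_n$, we can have $(M,\mathcal Y)\models\WKL$. By Theorem \ref{thm:traces}(2), $\mathcal Y$ satisfies $\STR^1$. Apply Lemma \ref{lem:descent} $n-1$ times, with $V=Z^{(n-2)},\ldots,Z$. The resulting $\mathcal S$ contains $Z$ and satisfies $\WKL+\STR^n$, together with $\BS^0_n$ or $\IS^0_n$. Now use Theorem \ref{thm:traces}(1).

(2) In the same way, take a countable model $(M,\mathcal Y)$ of $\WKLs$ containing $Z^{(m-1)}$. It does not satisfy $\IS^0_1$, since otherwise Lemma \ref{lem:Post} would give $(M,Z)\models\IS_m$. By Theorem \ref{thm:traces}(3), it satisfies $\TR^j$ for every standard $j$. This property survives the $m-1$ applications of Lemma \ref{lem:descent}, and we conclude as before.

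(3) We carry the cardinality arguments of \cite{SS,CS} over to iterated limits. Let $\vec s=(s_1<\cdots<s_{n-1})$, and suppose that $e$ codes a formula
$$
  \psi(v)=\forall z_1\exists z_2\cdots Qz_{n-1}\,\delta(v,\vec z)\qquad\text{with }\delta\in\Delta_0.
$$
Let $h(e,\vec s)$ be the first coordinate of the least pair $v<s_1$ which satisfies $\psi$ when each $z_i$ is restricted to $[0,s_i)$. In all other cases let $h(e,\vec s)=0$. The function $h$ is primitive recursive. Let $\chi$ be the sentence
$$
  \exists a\,\forall b\,\exists e<a\ \ \forall^\infty s_1\cdots\forall^\infty s_{n-1}\ \ h(e,\vec s)=b,
$$
where $\forall^\infty$ means ``for all sufficiently large''. We show that $\neg\chi$ is as required.

Let $K$ consist of the elements which are $\Sigma_n$-definable without parameters in a model of $\mathrm{PA}+\neg\mathrm{Con}(\mathrm{PA})$. By Paris and Kirby \cite{PK} (see also \cite[IV.1]{HP}), $K$ is a nonstandard $\Sigma_n$-elementary substructure and satisfies $\IS_{n-1}$. So for each $b\in K$ there is a standard $\psi$ as above whose least witness $v_0$ in $K$ has first coordinate $b$. By strong $\Sigma_{n-1}$ collection, every sufficiently large $s_1$ bounds a counterexample $z_1$ for each $v\leq v_0$ that has one. Given $s_1$, every sufficiently large $s_2$ bounds a witness $z_2$ for each pair $v\leq v_0$, $z_1<s_1$ that has one, and so on. For such $\vec s$, the restricted formula agrees with $\psi$ on $[0,v_0]$. Hence any nonstandard $a$ witnesses $\chi$ in $K$. With its $\Delta_1$ sets, $K$ is a model of $\RCA+\IS^0_{n-1}+\chi$.

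Now work in $\RCA$, and suppose that $a$ witnesses $\chi$. For each $\vec s$, go through the numbers $e<a$ in order. If $h(e,\vec s)$ codes a subset of $[0,s_1)$ of size $2a$, pick two of its elements $x,x'$ not yet picked for this $\vec s$. Give $(x,\vec s)$ and $(x',\vec s)$ a common color used nowhere else. Give every other $n$-tuple a color of its own. This coloring is $2$-bounded. If $G$ is infinite, let $b$ code its first $2a$ elements. By $\chi$, there are $e<a$ and $\vec s$ in $G$ above these elements with $h(e,\vec s)=b$. So $G$ is not a rainbow, and $\RRT^n_2$ fails.

The argument for $\TS^n$ is similar. If $h(e,\vec s)$ codes a pair $(c,B)$ with $B\subseteq[0,s_1)$ of size $a$, pick some $x\in B$ not yet picked for this $\vec s$, and color $(x,\vec s)$ with $c$. Color all other tuples with $0$. Given an infinite set $G$ and a color $c$, apply $\chi$ to the code of $(c,B)$, where $B$ consists of the first $a$ elements of $G$. It follows that $c$ occurs on $[G]^n$.
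\end{proof}

\begin{corollary}\label{cor:conservation}
Let $n\geq 2$.
\begin{enumerate}
\item Let $\Gamma$ be $\BS^0_m$ or $\IS^0_m$. If $m\geq n$, then $\WKL+\RRT^n+\FS^n$ is $\Pi^1_1$-conservative over $\RCA+\Gamma$. If $1\leq m<n$, then none of $\RRT^n_2$, $\FS^n$ and $\TS^n$ is conservative over $\RCA+\Gamma$, even for arithmetical sentences.
\item For $m\geq 2$, the theory $\WKL+\{\RRT^j+\FS^j:j\geq 1\}$ is $\Pi^1_1$-conservative over $\RCA+\BS^0_m+\neg\IS^0_m$. In particular, together with $\BS^0_m$ it does not prove $\IS^0_m$.
\item Every $\Pi^1_1$ consequence of $\WKL+\RRT^n+\FS^n$ is provable in
$$
  \RCA+\{\forall Z\,(\IS_m(Z)\to\BS_{m+1}(Z)):1\leq m<n\}.
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that a $\Pi^1_1$ sentence fails in a countable model of the base theory, and let $Z$ be a counterexample. Then it fails in every model with the same first order part which contains $Z$.

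For (1) with $m\geq n$, apply Theorem \ref{thm:main}(1) with exponent $m$. The model built there satisfies $\STR^m$ and hence $\STR^n$. The case $m<n$ follows from Theorem \ref{thm:main}(3). For (2), join $Z$ with the parameters of a failing instance of $\IS^0_m$ and apply Theorem \ref{thm:main}(2). The base theory is consistent by \cite{PK}. For (3), either $\BS_n(Z)$ holds, or $\BS_m(Z)+\neg\IS_m(Z)$ holds for some $m$ with $2\leq m<n$. So one of the first two parts of Theorem \ref{thm:main} applies.
\end{proof}

Since $\ACA$ proves all of $\mathrm{PA}$, Wang's theorem that $\RRT^3_2\nvdash\ACA$ follows at once. His separation of $\WKL+\RT^2_2+\RRT^3_2$ from $\ACA$ also has an exact counterpart.

\begin{corollary}
$\WKL+\RT^2_{<\infty}+\RRT^3+\FS^3$ has the same $\Pi^1_1$ consequences as $\RCA+\BS^0_3$.
\end{corollary}

\begin{proof}
$\RT^2_{<\infty}$ implies $\BS^0_3$ and is $\Pi^1_1$-conservative over $\RCA+\BS^0_3$ (see \cite{SY}). By a theorem of Yokoyama \cite{Y}, if two $\Pi^1_2$ theories are $\Pi^1_1$-conservative extensions of the same $\Pi^1_2$ theory, then so is their union. Now apply Corollary \ref{cor:conservation}(1).
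\end{proof}

\section{Thin Sets for Finite Colorings}\label{sect:finite}

Let $\RT^n_{<\infty,\ell}$ state that every finite coloring of the $n$-element subsets of an infinite set takes at most $\ell$ values on $[G]^n$, for some infinite subset $G$. Wang \cite{W3} proved that it does not imply $\ACA$ when $\ell$ is large. Miyata and Yokoyama \cite{MY} proved that it implies $\BS^0_{n+1}$ over $\RCA$ for all $n,\ell\geq 1$. They asked whether it fails to imply $\IS^0_{n+1}$ when $\ell$ exceeds the $(n-1)$-st Catalan number. We show that this is so for all sufficiently large $\ell$. We do not determine the least such $\ell$.

\begin{theorem}\label{thm:finite}
For each $n\geq 1$ there is $\ell_n$ such that, for all $\ell\geq\ell_n$, both
$$
  \RCA+\RT^n_{<\infty,\ell}\quad\text{and}\quad\WKL+\RT^n_{<\infty,\ell}+\RRT^{n+1}+\FS^{n+1}
$$
have the same $\Pi^1_1$ consequences as $\RCA+\BS^0_{n+1}$.
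\end{theorem}

We need one more case of Theorem \ref{thm:jumps}.

\begin{lemma}\label{lem:finite-colorings}
There are standard numbers $\ell_1,\ell_2,\ldots$ such that $\WKLs$ proves the following for each $n\geq 1$. Assume $\TR^{n-1}$, and $\RT^j_{<\infty,\ell_j}$ for $1\leq j<n$. If $Z'$ exists, then every $Z$-computable instance of $\RT^n_{<\infty,\ell_n}$ has a solution $G$ such that $(Z\oplus G)'$ exists.
\end{lemma}

\begin{proof}
We may take the instance to be $f:[\N]^n\to[1,k]$. Put $g(0,a)=f(a)$, and $g(x,a)=0$ for $x>0$. Run the proof of Theorem \ref{thm:jumps}(2), with the first level above $2^{k+1}$, and allowing the element $0$ to carry any label contained in $[1,k]$.

After Lemma \ref{lem:words}, let $F(s,A)$ be the canonical index of
$$
  \{u_w(0,\emptyset):\text{$w$ is a word of length $n-1$ whose entries form the set $A$}\}.
$$
This set has at most $(2n)^{2n}$ elements and does not depend on $s$. Apply Lemma \ref{lem:pools}(1) and discard the first level. Then the set depends only on the shape of $A$. So each sequence $q_1,\ldots,q_j$ of positive sizes, with $1\leq j<n$ and sum at most $2n-2$, gives a finite coloring of the $j$-element sets of levels. Apply $\RT^j_{<\infty,\ell_j}$ to these colorings in turn. Let $S_0$ be the set of nonzero values $u_w(0,\emptyset)$, for the words $w$ of length $n-1$ of the remaining subsystem. The size of $S_0$ is bounded by a standard number $\ell_n$ which depends only on $n$ and $\ell_1,\ldots,\ell_{n-1}$.

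In the proof of Lemma \ref{lem:finite}, start with $\sigma=\{0\}$ labelled by $S_0$. Condition (a) holds initially by the choice of $S_0$. We may therefore require in the final $\Pi^0_1$ class that $0\in G$ with label $S_0$. Then $f([G-\{0\}]^n)\subseteq S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Include the problems of Lemma \ref{lem:finite-colorings} in the proof of Lemma \ref{lem:descent}. Then $j$ applications of that lemma produce a model of $\STR^{j+1}$ and of $\RT^i_{<\infty,\ell_i}$ for $1\leq i\leq j$. So the proof of Theorem \ref{thm:main}(1), with exponent $n+1$, shows that the larger theory is $\Pi^1_1$-conservative over $\RCA+\BS^0_{n+1}$. The smaller theory proves $\BS^0_{n+1}$ by \cite{MY}.
\end{proof}

\section{A Question}\label{sect:q}

Corollary \ref{cor:conservation} determines the levels of induction and collection over which $\RRT^n_2$ is conservative, but it does not axiomatize the first order part of $\RCA+\RRT^n_2$. By Theorem \ref{thm:main}, a countable model of $\IS_1$ can fail to be the first order part of a model of $\RCA+\RRT^n_2$ only if it satisfies $\IS_m+\neg\BS_{m+1}$ for some $m$ with $1\leq m<n$. We have no criterion for these models.

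\begin{question}
For $1\leq m<n$, which countable models of $\IS_m+\neg\BS_{m+1}$ are first order parts of models of $\RCA+\RRT^n_2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} D.~R. Belanger, \emph{Conservation theorems for the cohesiveness principle}, preprint.

\bibitem{CGHJ} P.~A. Cholak, M.~Giusto, J.~L. Hirst and C.~G. Jockusch, Jr., \emph{Free sets and reverse mathematics}, Reverse Mathematics 2001, Lecture Notes in Logic 21, 2005, 104--119.

\bibitem{CJS} P.~A. Cholak, C.~G. Jockusch, Jr. and T.~A. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic 66 (2001), 1--55.

\bibitem{CSY} C.~T. Chong, T.~A. Slaman and Y.~Yang, \emph{$\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs}, Adv. Math. 230 (2012), 1060--1077.

\bibitem{CS} C.~J. Conidis and T.~A. Slaman, \emph{Random reals, the rainbow Ramsey theorem, and arithmetic conservation}, J. Symbolic Logic 78 (2013), 195--206.

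\bibitem{CM} B.~F. Csima and J.~R. Mileti, \emph{The strength of the rainbow Ramsey theorem}, J. Symbolic Logic 74 (2009), 1310--1324.

\bibitem{FKWY} M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong and K.~Yokoyama, \emph{An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion}, arXiv:2112.10876.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{J} C.~G. Jockusch, Jr., \emph{Ramsey's theorem and recursion theory}, J. Symbolic Logic 37 (1972), 268--280.

\bibitem{JS} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{LPY} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama, \emph{Conservation of Ramsey's theorem for pairs and well-foundedness}, arXiv:2402.11616.

\bibitem{MY} Y.~Miyata and K.~Yokoyama, \emph{Thin set theorem for arbitrarily many colors implies bounding}, arXiv:2608.25339.

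\bibitem{PK} J.~B. Paris and L.~A.~S. Kirby, \emph{$\Sigma_n$-collection schemas in arithmetic}, Logic Colloquium '77, North-Holland, 1978, 199--209.

\bibitem{P} L.~Patey, \emph{The weakness of being cohesive, thin or free in reverse mathematics}, arXiv:1502.03709.

\bibitem{SS} D.~Seetapun and T.~A. Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic 36 (1995), 570--582.

\bibitem{Sim} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, Springer, 1999.

\bibitem{SiSm} S.~G. Simpson and R.~L. Smith, \emph{Factorization of polynomials and $\Sigma^0_1$ induction}, Ann. Pure Appl. Logic 31 (1986), 289--306.

\bibitem{SY} T.~A. Slaman and K.~Yokoyama, \emph{The strength of Ramsey's theorem for pairs and arbitrarily many colors}, arXiv:1711.08704.

\bibitem{W1} W.~Wang, \emph{Rainbow Ramsey theorem for triples is strictly weaker than the Arithmetical Comprehension Axiom}, arXiv:1303.3327.

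\bibitem{W2} W.~Wang, \emph{Cohesive sets and rainbows}, arXiv:1303.3329.

\bibitem{W3} W.~Wang, \emph{Some logically weak Ramseyan theorems}, arXiv:1303.3331.

\bibitem{Y} K.~Yokoyama, \emph{On $\Pi^1_1$ conservativity for $\Pi^1_2$ theories in second order arithmetic}, Proceedings of the 10th Asian Logic Conference, World Scientific, 2010, 375--386.

\end{thebibliography}

\end{document}
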